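\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\X}{{\mathcal X}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\V}{{\mathcal V}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qco}{\mathfrak{Qco}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Dqc}{\mathbf{D}_{\rm qc}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\RR}{\mathbf{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fib}{Fib}
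\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title{Monoidal model structures for quasi-coherent sheaves\\ on Artin stacks without enough flats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We realize the derived category of quasi-coherent modules as the homotopy category of a monoidal model structure on unbounded complexes, for every noetherian Artin stack with quasi-affine diagonal that is of characteristic zero, or regular, or has quasi-finite diagonal. Flat resolutions on the stack are not used, and they fail to exist unless the diagonal is affine. We also give regular stacks that admit no such model structure.
\end{abstract}

{\footnotesize{\it 2020 Mathematics Subject Classification.} Primary 14A20; Secondary 14F08, 18N40.}

{\footnotesize{\it Key words and phrases}: algebraic stack, quasi-affine diagonal, monoidal model structure, blow-up.}

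\section{Introduction}

Let $\X$ be an algebraic stack. Estrada proved in \cite[Theorem 8.1]{Est} that if $\X$ has enough flats (every quasi-coherent module is a quotient of a flat one), then $\Ch(\Qco(\X))$ has a monoidal model structure whose weak equivalences are the homology isomorphisms. He obtained a second one under the stronger assumption of the resolution property \cite[Theorem 8.2]{Est}. These results carry over to stacks the work of \cite{Gil} and \cite{EGPT} on schemes, and they apply to geometric stacks through Gross's theorem \cite[(3.5.5)]{Gro}.

The hypothesis is a real restriction. Sl\'avik and \v S\v tov\'\i\v cek \cite{SS} showed that a quasi-compact and quasi-separated scheme has enough flats only if its diagonal is affine. We will see in Theorem \ref{noflat} that a noetherian stack whose diagonal is quasi-affine but not affine does not even have K-flat resolutions by quasi-coherent modules. But ``quasi-affine'' is all that can be said in general about the diagonal of an algebraic space, a Deligne--Mumford stack or a global quotient.

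The purpose of this paper is to construct monoidal model structures on such stacks. Let $\X$ be noetherian with quasi-affine diagonal. Our main result (Theorem \ref{main}) replaces the flat modules in Estrada's hypothesis by objects of finite flat dimension in the derived category. It produces a monoidal model structure on $\Ch(\Qco(\X))$ whose homotopy category is $\D(\Qco(\X))$ and whose derived tensor product is the usual one. The weaker hypothesis is often automatic. So {\it the model structure exists for every noetherian stack with quasi-affine diagonal that is of characteristic zero, or regular, or has quasi-finite diagonal, or has enough flats Zariski locally} (Corollary \ref{maincor}). This covers all noetherian Deligne--Mumford stacks in the sense of \cite{LMB}, in every characteristic, and all quotients $[W/\mathrm{GL}_n]$ of noetherian algebraic spaces over $\mathbb Q$. The assumption on the diagonal cannot be dropped: in Theorem \ref{counter} we give regular noetherian stacks with no monoidal model structure of this kind at all.

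The starting point is that cofibrant complexes need not be flat. They only need to be Tor-independent of one another (Theorem \ref{criterion}). To find enough such complexes we blow up $\X$ so that a presentation becomes affine, take flat complexes on the blow-up, and glue them to cofibrant complexes on a thickening of the center. The latter are provided by noetherian induction. The main difficulty is to choose one thickening that works for tensor products with any number of factors (Proposition \ref{uniform}).

Several tools are borrowed. The blow-up is the flattening of a module by a Fitting ideal \cite{RG}; Nath \cite[Theorem 3.1]{Nat} uses a similar modification to obtain faithful vector bundles. Gluing along a blow-up square is familiar from descent theory (see e.g.\ \cite[Section 11]{BS}). Lemma \ref{reg} is a version of Castelnuovo--Mumford regularity \cite{Mum}, and our generating cofibrations follow the pattern of \cite{CH}. The remarks that close the paper say which cases remain undecided.

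\section{Preliminaries on complexes of finite flat dimension}

Algebraic stacks are taken in the sense of \cite{LMB}, so their diagonals are quasi-compact and separated, unless the contrary is said. Up to and including Theorem \ref{noflat}, $\X$ is a noetherian algebraic stack with quasi-affine diagonal, and $p:U=\Spec R\to\X$ is a smooth surjection. We write $M(U)$ for the $R$-module corresponding to $p^*M$. Complexes are indexed cohomologically, and $\Fib(f)=\Cone(f)[-1]$. A {\it free resolution} of a complex of $R$-modules is a homology isomorphism to it from a K-flat complex of free modules.

Let $\Dqc(\X)$ be the derived category of lisse-\'etale $\O_\X$-modules with quasi-coherent cohomology. Tensor products in it are derived. We use the following facts.
\begin{enumerate}
\item[(P1)] A quasi-coherent module is the union of its coherent submodules \cite[15.4]{LMB}.
\item[(P2)] If $f$ is a representable morphism of noetherian stacks, then $\RR f_*$ has finite cohomological dimension on $\Dqc$, preserves direct sums, and satisfies flat base change and the projection formula \cite[Sections 2 and 4]{HR17}.
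\item[(P3)] The functor $\D^+(\Qco(\X))\to\Dqc^+(\X)$ is an equivalence. This is \cite[Theorem C.1]{HNR}, which applies to noetherian affine-pointed stacks; a stack with quasi-affine diagonal is affine-pointed \cite[Lemma 4.5]{HR19}.
\end{enumerate}

An object $Q\in\Dqc(\X)$ has {\it Tor-amplitude in $[a,b]$} if $p^*Q$ is isomorphic to a complex of flat $R$-modules concentrated in these degrees.

\begin{definition}
We say that $\X$ has {\rm enough complexes of finite flat dimension} if every coherent module is a quotient of $H^0(Q)$ for some $Q\in\Dqc(\X)$ with Tor-amplitude in an interval $[a,0]$.
\end{definition}

If one insists on $a=0$, this says that $\X$ has enough flats. The condition passes to every closed substack $i:\Zc\to\X$, since $\LL i^*Q$ works for $M$ when $Q$ works for $i_*M$.

\begin{proposition}\label{cases}
The stack $\X$ has enough complexes of finite flat dimension in each of the following cases:
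\begin{enumerate}
\item $\X$ has finite cohomological dimension, for instance $\X$ is a stack over $\mathbb Q$;
\item $\X$ is regular;
\item $\X$ has quasi-finite diagonal;
\item $\X$ is covered by open substacks with enough flats.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (2) every coherent module has finite flat dimension. In case (3), \cite[Theorem 1]{HLLP} gives, for each coherent $M$, a perfect complex $Q$ and a morphism $Q\to M$ that is onto on $H^0$ and bijective on $H^j$ for $j>0$.

For the other cases we use approximation in the style of \cite{LN}. Let $\mathcal Q$ be a class of objects of finite Tor-amplitude. Call $N\in\Dqc^b(\X)$ {\it approximable} if for every $n$ there is a morphism $Q\to N$, with $Q\in\mathcal Q$, that is bijective on $H^j$ for $j\geq -n$. It suffices to prove that coherent modules are approximable.

(1) Stacks over $\mathbb Q$ that are noetherian with affine stabilizers have finite cohomological dimension \cite[Theorem 2.1]{HR15}. Let $\mathcal Q$ consist of the $Q$ for which $p^*Q$ is isomorphic to a bounded complex of projective modules. It contains $\mathcal A=\RR p_*\O_U$. Indeed, $p^*\mathcal A$ is computed by a finite \v Cech complex of $U\times_\X U$, whose terms are countably presented flat $R$-modules and so have projective dimension at most one. Let $\varepsilon:\mathcal J\to\O_\X$ be the fibre of $\O_\X\to\mathcal A$; then $\mathcal J\in\mathcal Q$.

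Because $\X$ has finite cohomological dimension, $p$ is descendable (\cite[Theorem 7.1]{Hal}, \cite[Theorem 4]{HLLP}): $\O_\X$ lies in the thick tensor ideal generated by $\mathcal A$. The objects $N$ with $\varepsilon^{\otimes m}\otimes N=0$ for some $m$ form a thick tensor ideal containing $\mathcal A$. Hence $\varepsilon^{\otimes m}=0$ for some $m$ (cf.\ \cite[Section 3]{Mat}). So every $N$ is a direct summand of $N\otimes\Cone(\varepsilon^{\otimes m})$, which is an iterated extension of the objects
\begin{equation}\label{pieces}
N\otimes\mathcal J^{\otimes j}\otimes\mathcal A\cong\RR p_*p^*(N\otimes\mathcal J^{\otimes j}),\qquad 0\leq j<m.
\end{equation}
By adjunction it follows that, for each $Q\in\mathcal Q$, we have $\Hom(Q,N)=0$ whenever the cohomology of $N$ lies in sufficiently negative degrees.

Now let $f:N\to N'$ be a morphism of approximable objects. Given an approximation $Q\to N$, choose an approximation $Q'\to N'$ so close that there are no nonzero maps from $Q$ to its cone. Then $f$ lifts to $Q\to Q'$, and the five lemma shows that $\Cone(f)$ is approximable. A countable sum of copies of an approximable object $N$ is approximable. So is a direct summand of $N$, being the cone of an endomorphism of that sum (the telescope of the idempotent). Finally, $\RR p_*L$ is approximable for every bounded complex $L$ of $R$-modules: apply $\RR p_*$ to the brutal truncations of a bounded above free resolution. By (\ref{pieces}), every bounded $N$ is approximable.

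(4) Let $\mathcal Q$ consist of all objects of finite Tor-amplitude. If there are enough flats, every bounded $N$ is approximable: use (P3) and truncate a flat resolution. Having enough flats passes to open substacks. So by induction we may suppose that $\X=\X_1\cup\X_2$ and that all bounded objects are approximable on $\X_1$, $\X_2$ and $\X_{12}=\X_1\cap\X_2$. Let $j_1,j_2,j_{12}$ be the inclusions.

Choose approximations $Q_l\to N|_{\X_l}$ for $l=1,2$. Let $C$ be the cone of the difference map $(Q_1\oplus Q_2)|_{\X_{12}}\to N|_{\X_{12}}$, and choose an approximation $Q'\to C$. The difference map factors through the cone $Q_{12}$ of $Q'[-1]\to(Q_1\oplus Q_2)|_{\X_{12}}$, and $Q_{12}$ approximates $N|_{\X_{12}}$. By (P2),
$$\Fib(\RR j_{1*}Q_1\oplus\RR j_{2*}Q_2\to\RR j_{12*}Q_{12})$$
has finite Tor-amplitude. Comparison with the Mayer--Vietoris triangle shows that it approximates $N$ as closely as we wish.
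\end{proof}

\begin{lemma}\label{flatrep}
Let $q:V\to\mathcal Y$ be an affine smooth surjection from an affine scheme to a noetherian algebraic stack. Every $Q\in\Dqc(\mathcal Y)$ with Tor-amplitude in $[a,0]$ is isomorphic to a complex of flat quasi-coherent modules concentrated in $[a,0]$.
\end{lemma}

\begin{proof}
Since $q_*$ is exact and faithful and satisfies the projection formula, Tor-amplitude can be tested by tensoring with modules $T\in\Qco(\mathcal Y)$. The case $a=0$ is clear, so let $a<0$. Represent $q^*Q$ by a flat complex $F$ in degrees $[a,0]$. The projection $F\to F^a[-a]$ has an adjoint $Q\to q_*F^a[-a]$, and $q_*F^a$ is flat. For every $T$ the induced map is a composite of monomorphisms
$$H^a(Q\otimes T)\to q_*H^a(F\otimes q^*T)\to q_*F^a\otimes T.$$
Hence its fibre has Tor-amplitude in $[a+1,0]$, and by induction it is a flat complex $F'$ in those degrees. The connecting morphism $q_*F^a[-a-1]\to F'$ amounts to a map $q_*F^a\to H^{a+1}(F')\subseteq F'^{\,a+1}$. So it is a chain map, and its cone is the required complex.
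\end{proof}

\section{Model category structures on $\Ch(\Qco(\X))$}

Two complexes $S,S'$ of quasi-coherent modules are {\it independent} if
$$S(U)\otimes^{\LL}_RS'(U)\to S(U)\otimes_RS'(U)$$
is a homology isomorphism. By flat descent this does not depend on $U$. It is preserved by homotopy equivalences. Monoidal model categories are as in \cite[Definition 4.2.6]{Hov}, always for the ordinary tensor product of complexes.

\begin{definition}
A model structure on $\Ch(\Qco(\X))$ is {\rm admissible} if it is cofibrantly generated and monoidal, its weak equivalences are the homology isomorphisms, its cofibrations are degreewise split monomorphisms, $\O_\X$ is cofibrant, and any two cofibrant complexes are independent.
\end{definition}

\begin{theorem}\label{criterion}
Suppose that $\C$ is a class of complexes such that:
\begin{enumerate}
\item[(C1)] $\C$ contains $\O_\X$ and is closed under tensor products;
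\item[(C2)] any two members of $\C$, possibly equal, are independent;
\item[(C3)] every coherent $M$ admits a chain map $S\to M$, with $S\in\C$, that is onto on $H^0$.
\end{enumerate}
Then $\Ch(\Qco(\X))$ has an admissible model structure.
\end{theorem}

\begin{proof}
The coherent modules form an essentially small category, so we may assume that $\C$ is a set. Let $\iota:\Z\to\Cone(\mathrm{id}_\Z)$ be the inclusion, and put $\mathcal I=\{S\otimes\iota[n]\mid S\in\C,\ n\in\Z\}$. The $\mathcal I$-cofibrations are degreewise split monomorphisms.

The category $\Ch(\Qco(\X))$ is locally presentable. Homology isomorphisms form an accessible class, closed under retracts and satisfying two-out-of-three. By Smith's theorem \cite[Theorem 1.7 and Proposition 1.15]{Bek}, they are the weak equivalences of a cofibrantly generated model structure with generating cofibrations $\mathcal I$ as soon as two conditions hold.

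First, the $\mathcal I$-cofibrations that are homology isomorphisms must be closed under pushouts and transfinite compositions. This is true because they are the $\mathcal I$-cofibrations with exact cokernel.

Second, a map $f$ with the right lifting property for $\mathcal I$ must be a homology isomorphism. The lifting property says that, for each $S\in\C$, the map of Hom complexes $\Hom^\bullet(S,f)$ is a surjective homology isomorphism. So every chain map $S[-n]\to\Cone(f)$ is null-homotopic. If $H^n(\Cone(f))\neq0$, then by (P1) some coherent submodule $M$ of the $n$-cycles is not contained in the boundaries. Applying (C3) to $M$ gives a chain map $S[-n]\to\Cone(f)$ that is nonzero on cohomology, a contradiction.

Thus we have a model structure. The members of $\C$ are cofibrant. Every cofibrant complex is a retract of a degreewise split transfinite extension of shifts of members of $\C$. The complexes independent of a given one are closed under these operations. Using this in each variable, we deduce from (C2) that any two cofibrant complexes are independent.

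The pushout product $\iota\mathbin\square\iota$ is a pushout of $\iota[1]$. By (C1), the pushout product of two maps in $\mathcal I$ is therefore a pushout of a map in $\mathcal I$. So $f\mathbin\square g$ is a cofibration for all cofibrations $f,g$ \cite[Lemma 4.2.4]{Hov}. Its cokernel is $\Coker f\otimes\Coker g$. If $f$ or $g$ is trivial, this is exact by independence. The unit axiom holds because $\O_\X$ is cofibrant.
\end{proof}

\section{Making a presentation affine by blowing up}

Let $\Gamma=U\times_\X U$, a quasi-affine scheme, with projections $u,v:\Gamma\to U$. For a module $N$ on $\X$ we identify $u^*p^*N$ with $v^*p^*N$.

\begin{lemma}\label{witness}
There are a coherent module $N$ on $\X$, a map $\varphi:p^*N\to\O_U$ and an element $s\in N(U)$ with $\varphi(s)=1$, such that for every $f\in N(U)$ the function $\tilde f=(v^*\varphi)(u^*f)$ on $\Gamma$ has affine non-vanishing locus.
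\end{lemma}

\begin{proof}
Let $A=p_*\O_U$. Since $p$ is quasi-affine, $U$ is an open substack of $\Spec_\X A$. Let $J\subseteq A$ be the ideal of its reduced complement. The counit $\varphi:p^*A\to\O_U$ maps $p^*J$ onto $\O_U$. As $U$ is affine, there is $s\in J(U)$ with $\varphi(s)=1$. By (P1), $s\in N(U)$ for a coherent $N\subseteq J$. The assignment $f\mapsto\tilde f$ is the base change isomorphism $A(U)\cong H^0(\Gamma,\O_\Gamma)$. For $f\in J(U)$, the principal open subset of $\Spec A(U)$ defined by $f$ lies in $\Gamma$, and it is the non-vanishing locus of $\tilde f$.
\end{proof}

\begin{proposition}\label{chow}
If $\X$ is not empty, there is a coherent ideal $I\subseteq\O_\X$, with $|V(I)|\neq|\X|$, whose blow-up $\pi:\X'\to\X$ has the following properties. Here $\O(1)=I\O_{\X'}$.
\begin{enumerate}
\item The natural map $I^n\to\RR\pi_*\O(n)$ is an isomorphism for all $n\geq1$.
\item If $q:V\to\X'$ is a morphism from an affine scheme, then both $q$ and $\pi q$ are affine.
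\end{enumerate}
\end{proposition}

\begin{proof}
Take $N,\varphi,s$ as in Lemma \ref{witness}, and generators $f_1,\dots,f_a$ of $N(U)$. Let $e$ be the least dimension of a fibre of $N$, and let $I$ be the $e$-th Fitting ideal of $N$. The complement of $V(I)$ is the nonempty locus where the fibre has dimension $e$.

We claim that $U\times_\X\X'\to\X'$ is affine. This can be checked on the smooth cover $Y=\X'\times_\X U$ of $\X'$, and affineness of a noetherian scheme is insensitive to nilpotents. So we must show that $\Gamma_T=T\times_{U,u}\Gamma$ is affine for each affine open $T\subseteq Y_{\rm red}$.

Let $\overline N$ be the quotient of $N(U)\otimes_R\O_T$ by its $I$-power torsion. It is locally free (cf.\ \cite[I.5.4]{RG}). Indeed, the invertible ideal $I\O_T$ is locally generated by one minor of size $a-e$ of a presentation matrix of $N(U)$. By Cramer's rule, $\overline N$ is then generated by $e$ of the $f_j$. The resulting epimorphism $\O^e\to\overline N$ is bijective outside the Cartier divisor $V(I\O_T)$, because $T$ is reduced. Hence it is injective.

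The scheme $\Gamma_T$ is flat over $T$, so its structure sheaf has no $I$-torsion. Thus on $\Gamma_T$ the functional $v^*\varphi$ factors through the pullback of $\overline N$. It takes the value $1$ on the section $v^*s$. Since $T$ is affine, the epimorphism $\O_T^a\to\overline N$ given by the $f_j$ splits. So the image of $v^*s$ in the pullback of $\overline N$ can be written as $\sum g_jf_j$ with $g_j\in H^0(\Gamma_T,\O)$, and $\sum g_j\tilde f_j=1$. Each $\tilde f_j$ has affine non-vanishing locus on $\Gamma_T$. Therefore $\Gamma_T$ is affine \cite[Exercise II.2.17]{Har}, which proves the claim.

For $q$ as in (2), the scheme $V\times_\X U=V\times_{\X'}(U\times_\X\X')$ is now affine. So $\pi q$ is affine, and so is $q$ because $\pi$ is separated. Finally, (1) holds for all large $n$ \cite[2.2.1 and 2.3.1]{EGA}. We replace $I$ by a large power, which does not change $\X'$.
\end{proof}

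We keep $I$ and $\pi$ fixed in this and the next two sections. Let $\Zc=V(I)$ and $\E=\pi^{-1}(\Zc)$. Choose $d+1$ generators of $I(U)$. They embed $Y=\X'\times_\X U$ in $\mathbb P^d_R$, so $\RR^j\pi_*=0$ for $j>d$. Statements about $\pi$ will be checked on $Y\to U$, which we also denote by $\pi$. A quasi-coherent module on $\X'$ or $Y$ is called {\it acyclic} if its higher direct images under $\pi$ vanish. Because $\pi_*$ has finite cohomological dimension, it preserves homology isomorphisms between complexes of acyclic modules, bounded or not.

\begin{corollary}\label{positive}
Every object of $\Dqc(\X')$ with Tor-amplitude in an interval $[a,0]$ is isomorphic to a bounded complex $\V$ of flat quasi-coherent modules such that $\V^j(n)$ is acyclic for all $j,n\in\Z$.
\end{corollary}

\begin{proof}
Choose a smooth surjection $q:V\to\X'$ with $V$ affine. By Proposition \ref{chow}, $B=q_*\O_V$ is a faithfully flat algebra, so $\overline B=B/\O_{\X'}$ is flat. For any $\F\in\Qco(\X')$ the module $B\otimes\F=q_*q^*\F$ is acyclic, because $q$ and $\pi q$ are affine. The exact sequences
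$$0\to\overline B^{\otimes l}\otimes\F\to B\otimes\overline B^{\otimes l}\otimes\F\to\overline B^{\otimes(l+1)}\otimes\F\to0$$
then give $\RR^j\pi_*(\overline B^{\otimes d}\otimes\F)\cong\RR^{j+d}\pi_*\F=0$ for $j>0$. Hence
$$K=(B\to B\otimes\overline B\to\cdots\to B\otimes\overline B^{\otimes(d-1)}\to\overline B^{\otimes d})$$
is a finite flat coresolution of $\O_{\X'}$ such that every $K^j\otimes\F$ is acyclic. (For $d=0$ it is $\O_{\X'}$.) Now tensor the complex given by Lemma \ref{flatrep} with $K$.
\end{proof}

\section{Good modules and their tensor products}

Say that $\F\in\Qco(Y)$ is {\it $m$-acyclic} if $\F(n)$ is acyclic for all $n\geq m$. For example, $\O_Y$ is $1$-acyclic. No finiteness condition is imposed on $\F$.

\begin{lemma}\label{reg}
Let $\F\in\Qco(Y)$ be $m$-acyclic.
\begin{enumerate}
\item For $n\geq m+d$ the multiplication map $H^0(\F(n))^{d+1}\to H^0(\F(n+1))$ is onto, and $\F(n)$ is globally generated.
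\item If $\F'$ is flat and $m'$-acyclic, then $\F\otimes\F'$ is $(m+m'+d^2+d)$-acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Koszul complex of $\mathbb P^d_R$ is locally split, so it yields an exact sequence
$$0\to\F(n-d)\to\cdots\to\F(n)^{d+1}\to\F(n+1)\to0.$$
All its terms are acyclic, so it stays exact on global sections. Global generation follows, since $\F$ is the sheaf associated with $\bigoplus_nH^0(\F(n))$.

(2) By (1) there is an epimorphism from a sum of copies of $\O(-m-d)$ to $\F$ that is onto on $H^0$ in all twists $n\geq m+d$. Its kernel is $(m+d+1)$-acyclic. Repeating this, we resolve $\F$ by modules $\mathcal L_j$ that are sums of copies of $\O(-m-d-j(d+1))$. Then $\mathcal L_\bullet\otimes\F'(n)$ resolves $\F\otimes\F'(n)$. For $n\geq m+m'+d^2+d$ its terms with $j\leq d-1$ are acyclic. The claim follows by dimension shifting, because cohomology vanishes above degree $d$.
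\end{proof}

For $T\in\Qco(\X)$ let $T^\sharp$ be the strict transform of $T$, that is, $\pi^*T$ modulo its $I$-power torsion. A flat module on $\X'$ has no such torsion. So an epimorphism from $\pi^*T$ onto a flat module, bijective outside $\E$, identifies that module with $T^\sharp$. In particular
\begin{equation}\label{sharp}
(T\otimes T')^\sharp=T^\sharp\otimes T'^\sharp\qquad\text{if $T^\sharp$ and $T'^\sharp$ are flat.}
\end{equation}
We have $T^\sharp(n)=I^nT^\sharp$ for $n\geq0$, so there is a natural map $I^nT\to\pi_*(T^\sharp(n))$.

\begin{definition}
Let $m\geq1$. A module $T\in\Qco(\X)$ is {\rm $m$-good} if $T^\sharp$ is flat and $I^nT\to\RR\pi_*(T^\sharp(n))$ is an isomorphism for all $n\geq m$.
\end{definition}

The module $\O_\X$ is $1$-good, every module killed by $I^m$ is $m$-good, and direct sums of $m$-good modules are $m$-good.

\begin{lemma}\label{push}
Let $\V$ be a flat module on $\X'$ all of whose twists are acyclic. Then $\pi_*\V$ is $1$-good and $(\pi_*\V)^\sharp=\V$.
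\end{lemma}

\begin{proof}
Lemma \ref{reg}(1) applies for every $n$. It shows that $\pi^*\pi_*\V\to\V$ is onto and that $I\,\pi_*(\V(n))=\pi_*(\V(n+1))$ for $n\geq0$.
\end{proof}

From now on we put $r=(d+1)^3$. The point of the next result is that $r$ does not depend on the number of factors.

\begin{proposition}\label{uniform}
If $T_1,\dots,T_l$ are $1$-good, then $T=T_1\otimes\cdots\otimes T_l$ is $r$-good.
\end{proposition}

\begin{proof}
By (\ref{sharp}), $T^\sharp=\bigotimes T_j^\sharp$ is flat. We work over $R$. Choose epimorphisms $F_j\to T_j$ from free modules, and let $\mathcal N_j$ be the kernel of $\pi^*F_j\to T_j^\sharp$. It is flat. For $n\geq1$, the global sections of $\pi^*F_j(n)\to T_j^\sharp(n)$ form the epimorphism $I^nF_j\to I^nT_j$. Hence $\mathcal N_j$ is $1$-acyclic, and
\begin{equation}\label{rel}
H^0(\mathcal N_j(n))\subseteq\ker(F_j\to T_j)\qquad(n\geq1).
\end{equation}

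The tensor product $\mathcal K_\bullet$ of the two-term complexes $\mathcal N_j\to\pi^*F_j$ is a resolution of $T^\sharp$. We have $\mathcal K_0=\pi^*F$ with $F=\bigotimes F_j$. For $h\geq1$, the term $\mathcal K_h$ is a direct sum of tensor products of $h$ of the modules $\mathcal N_j$. By Lemma \ref{reg}(2) it is $(h+(h-1)(d^2+d))$-acyclic. So $\mathcal K_0,\dots,\mathcal K_{d+1}$ are $r$-acyclic.

Let $n\geq r$. Dimension shifting shows that $T^\sharp(n)$ and the images of $\mathcal K_1(n)\to\mathcal K_0(n)$ and $\mathcal K_2(n)\to\mathcal K_1(n)$ are acyclic. Therefore
$$H^0(\mathcal K_1(n))\to I^nF\to H^0(T^\sharp(n))\to0$$
is exact. The second map factors through the epimorphism $I^nF\to I^nT$, and by (\ref{rel}) this epimorphism kills the image of the first map. So $I^nT\to H^0(T^\sharp(n))$ is bijective.
\end{proof}

\section{Complexes of good modules}

Call a complex $S$ on $\X$ {\it adapted} if $S^\sharp$ is a bounded complex of flat modules and $\LL\pi^*S\to S^\sharp$ is an isomorphism. The last condition means that $\pi^*P\to S^\sharp$ is a homology isomorphism on $Y$, where $P\to S(U)$ is a free resolution.

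\begin{proposition}\label{resol}
Let $Q\in\Dqc(\X)$ have Tor-amplitude in $[a,0]$. Then $Q$ is isomorphic to a bounded adapted complex of $1$-good modules that vanishes in positive degrees.
\end{proposition}

\begin{proof}
(I) We first allow terms in positive degrees. Let $i:\Zc\to\X$ and $\pi_\E:\E\to\Zc$ be the natural maps. Since $I\to\RR\pi_*\O(1)$ is an isomorphism, the sequences $0\to I\to\O_\X\to i_*\O_\Zc\to0$ and $0\to\O(1)\to\O_{\X'}\to\O_\E\to0$ give a distinguished triangle
$$\O_\X\to\RR\pi_*\O_{\X'}\oplus i_*\O_\Zc\to i_*\RR\pi_{\E*}\O_\E\to\O_\X[1].$$
Represent $\LL\pi^*Q$ by a complex $\V$ as in Corollary \ref{positive}. The terms of $\V$ and of $\V|_\E=\V/\V(1)$ are acyclic. Tensoring the triangle with $Q$ and using the projection formula, we obtain a distinguished triangle
$$Q\to\pi_*\V\oplus i_*\LL i^*Q\to i_*\pi_{\E*}(\V|_\E)\to Q[1].$$
Here $Q\to\pi_*\V$ is the unit of the adjunction. The second map has two components: restriction to $\E$, and $i_*\beta$ for a morphism $\beta:\LL i^*Q\to\pi_{\E*}(\V|_\E)$ in $\Dqc^b(\Zc)$. By (P3) for $\Zc$, we may represent $\LL i^*Q$ by a bounded complex $F$ of quasi-coherent $\O_\Zc$-modules in such a way that $\beta$ is a chain map. Put
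$$S=\Fib\big(\pi_*\V\oplus i_*F\to i_*\pi_{\E*}(\V|_\E)\big).$$
Then $Q\cong S$, compatibly with the maps to $\pi_*\V$.

Each $S^j$ is the direct sum of $\pi_*\V^j$ and a module killed by $I$. By Lemma \ref{push}, the terms of $S$ are $1$-good, $S^\sharp=\V$, and $I^nS=\pi_*(\V(n))$ for $n\geq1$. The map $\LL\pi^*S\to S^\sharp$ is adjoint to the unit $Q\to\pi_*\V$, so it is an isomorphism. Thus $S$ is adapted.

(II) We now truncate. Let $T=\ker(S^0\to S^1)$ and $\mathcal T=\ker(\V^0\to\V^1)$. The complex $\V$ is exact in positive degrees, so
\begin{equation}\label{cores}
0\to\mathcal T\to\V^0\to\V^1\to\cdots
\end{equation}
is a finite exact sequence, and $\mathcal T$ is flat. We work over $R$, and choose a free resolution $P\to S$ with $P^j=0$ for $j>0$.

As $\pi^*P\to\V$ is a homology isomorphism, $\pi^*P^0\oplus\pi^*S^{-1}\to\mathcal T$ is onto. Both $P^0$ and $S^{-1}$ map into $T$. So $\pi^*T\to\mathcal T$ is onto, and it is bijective outside $\E$. Hence $T^\sharp=\mathcal T$.

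Let $n\geq1$. Applying $\pi_*$ to $\pi^*P(n)\to\V(n)$, we see that $I^nP\to I^nS$ is a homology isomorphism. So $I^nS$ is exact in positive degrees. By (\ref{cores}), $\mathcal T(n)$ is then acyclic, and $\pi_*(\mathcal T(n))$ is the module of $0$-cycles of $I^nS$. This module contains $I^nT$. It is also the image of $I^nP^0\oplus I^nS^{-1}$, so it equals $I^nT$. We have shown that $T$ is $1$-good.

The truncation $\tau_{\leq0}S$ therefore has $1$-good terms, and its strict transform is $\tau_{\leq0}\V$. It is adapted and isomorphic to $Q$.
\end{proof}

\section{The derived category of a noetherian Artin stack}

\begin{theorem}\label{main}
Let $\X$ be a noetherian algebraic stack with quasi-affine diagonal and with enough complexes of finite flat dimension. Then $\Ch(\Qco(\X))$ has a cofibrantly generated monoidal model structure whose weak equivalences are the homology isomorphisms. Its cofibrations are degreewise split monomorphisms, $\O_\X$ is cofibrant, and the tensor product of two cofibrant complexes computes their derived tensor product in $\Dqc(\X)$. Its homotopy category is $\D(\Qco(\X))$.
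\end{theorem}

\begin{proof}
We must find an admissible model structure. The empty stack has one, and the hypotheses pass to closed substacks. By noetherian induction we may assume that $\X$ is not empty and that the theorem holds for all closed substacks whose underlying set is not $|\X|$. Take $I$, $\pi$ and $r$ as above, and fix an admissible model structure for $\Zc_r=V(I^r)$. We regard modules on $\Zc_r$ as $\O_\X$-modules killed by $I^r$.

Let $\G$ be the class of direct sums of modules each of which is either a finite tensor product of $1$-good modules or is killed by $I^r$. It is closed under tensor products and direct sums. By Proposition \ref{uniform} its members are $r$-good. Let $\C$ be the class of complexes $S$ such that
\begin{enumerate}
\item[(a)] all terms of $S$ belong to $\G$;
\item[(b)] $S$ is adapted;
\item[(c)] $S/I^rS$ is homotopy equivalent to a cofibrant complex on $\Zc_r$.
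\end{enumerate}
We check the conditions of Theorem \ref{criterion}.

(C2) Let $S,S'\in\C$. We work over $R$ and choose a free resolution $P\to S$. By (b) and (\ref{sharp}),
$$\pi^*P\otimes S'^\sharp(r)\to S^\sharp\otimes S'^\sharp(r)=(S\otimes S')^\sharp(r)$$
is a homology isomorphism. The terms of $S'$ and of $S\otimes S'$ are $r$-good. So both sides consist of acyclic modules, and taking global sections gives a homology isomorphism
\begin{equation}\label{deep}
P\otimes I^rS'\to I^r(S\otimes S').
\end{equation}
The same argument with $\O_\X$ in place of $S'$ shows that $I^rP\to I^rS$ is a homology isomorphism. Hence $P/I^rP\to S/I^rS$ is a free resolution over $R/I^r$. By (c), the complexes $S/I^rS$ and $S'/I^rS'$ are independent on $\Zc_r$. Therefore
\begin{equation}\label{shallow}
P\otimes(S'/I^rS')\to(S/I^rS)\otimes(S'/I^rS')=(S\otimes S')/I^r(S\otimes S')
\end{equation}
is a homology isomorphism. By (\ref{deep}), (\ref{shallow}) and the five lemma, so is $P\otimes S'\to S\otimes S'$. Thus $S$ and $S'$ are independent.

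(C1) Clearly $\O_\X\in\C$. If $S,S'\in\C$, then $S\otimes S'$ satisfies (a). It satisfies (c) because the model structure for $\Zc_r$ is monoidal. Let $P,P'$ be free resolutions of $S,S'$. By (C2), $P\otimes P'$ is a free resolution of $S\otimes S'$. The map $\pi^*(P\otimes P')\to S^\sharp\otimes S'^\sharp$ is a tensor product of homology isomorphisms between K-flat complexes. This proves (b).

(C3) Let $M$ be coherent. By hypothesis it is a quotient of $H^0(Q)$, where $Q$ has Tor-amplitude in some $[a,0]$. Represent $Q$ by a complex $S_1$ as in Proposition \ref{resol}. Since $S_1$ vanishes in positive degrees, we get a chain map $S_1\to M$ that is onto on $H^0$. Let $F\to S_1/I^rS_1$ be a cofibrant replacement on $\Zc_r$, and put
$$S=\Fib(S_1\oplus F\to S_1/I^rS_1).$$
The projection $S\to S_1$ is a degreewise split epimorphism whose kernel is exact and killed by $I^r$. So it is a homology isomorphism, $S^\sharp=S_1^\sharp$, and $S$ satisfies (a) and (b). The projection $S/I^rS\to F$ is a degreewise split epimorphism whose kernel is the fibre of the identity of $S_1/I^rS_1$. So it is a homotopy equivalence, which gives (c). The composite $S\to S_1\to M$ is the required map.
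\end{proof}

Together with Proposition \ref{cases}, this gives our main application.

\begin{corollary}\label{maincor}
Let $\X$ be a noetherian algebraic stack with quasi-affine diagonal. The conclusion of Theorem \ref{main} holds if $\X$ is a stack over $\mathbb Q$, or has finite cohomological dimension, or is regular, or has quasi-finite diagonal, or is covered by open substacks with enough flats. In particular it holds for every noetherian Deligne--Mumford stack, and for every quotient $[W/\mathrm{GL}_n]$ of a noetherian algebraic space $W$ that is regular or defined over $\mathbb Q$.
\end{corollary}

\begin{proof}
Only the last sentence needs an argument. A quasi-finite separated diagonal is quasi-affine by Zariski's main theorem. This applies to Deligne--Mumford stacks. It also applies to the diagonal of the representable morphism $[W/\mathrm{GL}_n]\to B\mathrm{GL}_n$, and $B\mathrm{GL}_n$ has affine diagonal.
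\end{proof}

\section{Non-existence results}

We first show that flat methods cannot reach any of the stacks of Theorem \ref{main} whose diagonal is not affine. The analogous statement for flat sheaves on schemes is due to Sl\'avik and \v S\v tov\'\i\v cek \cite{SS}, and we adapt their argument.

\begin{theorem}\label{noflat}
Let $\X$ be a noetherian algebraic stack whose diagonal is quasi-affine but not affine. There is a coherent module $N$ such that no chain map $S\to N$ in $\Ch(\Qco(\X))$ with $S(U)$ K-flat is onto on $H^0$. So $\X$ does not have enough flats, and every model structure whose weak equivalences are the homology isomorphisms has cofibrant objects that are not K-flat on $U$.
\end{theorem}

\begin{proof}
Take $N,\varphi,s$ from Lemma \ref{witness}, and suppose that such a map $S\to N$ is onto on $H^0$. Lift $s$ to a cycle $z\in S^0(U)$, and choose a free resolution $P\to S(U)$. Its cone is exact and K-flat. So it stays exact after tensoring with any module, which means that it is spliced from pure short exact sequences. These are filtered colimits of split ones.

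The additive functor $\Phi(L)=H^0(\Gamma,u^*L)$ on $R$-modules preserves filtered colimits. Hence $\Phi(P)\to\Phi(S(U))$ is a homology isomorphism. So the cycle $v^*z\in\Phi(S^0(U))$ comes, up to a boundary, from $\Phi(P^0)=P^0\otimes_RH^0(\Gamma,\O)$. Mapping to $N$ and applying $v^*\varphi$, we obtain $1=\sum g_j\tilde f_j$ with $f_j\in N(U)$ and $g_j\in H^0(\Gamma,\O)$. As in Proposition \ref{chow}, $\Gamma$ is then affine. So the diagonal of $\X$ is affine, a contradiction.
\end{proof}

Next we show that Theorem \ref{main} fails without a hypothesis on the diagonal, even for regular stacks in characteristic zero. Let $k$ be a field of characteristic different from $2$, and now let $R=k[[t]]$. Consider the following smooth group schemes $G$ over $R$.
\begin{enumerate}
\item[(G1)] The smooth locus of the projective cubic $y^2+xy=x^3+t$. Its generic fibre is an elliptic curve and its special fibre is $\mathbb G_m$. The stack $BG$ has separated diagonal, but one of its stabilizers is not affine.
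\item[(G2)] Two copies of $\Spec R$ glued along the generic point. The generic fibre is trivial and the special fibre is $\Z/2$. The stack $BG$ has finite stabilizers, but its diagonal is not separated; here we leave the conventions of \cite{LMB}.
\end{enumerate}
In both cases $BG$ is regular and noetherian, and all representations of the generic fibre of $G$ are trivial. Moreover, there are a character $\chi$ of the special fibre and a section $g\in G(R)$ with $\chi(g)\neq1$; in (G1) this follows from Hensel's lemma.

\begin{theorem}\label{counter}
For $G$ as in (G1) or (G2), the category $\Ch(\Qco(BG))$ has no monoidal model structure whose weak equivalences are the homology isomorphisms.
\end{theorem}

\begin{proof}
Suppose that there is one. We view quasi-coherent modules as $R$-modules with a $G$-action, and independence refers to the underlying complexes of $R$-modules.

(I) If $f:A\to A'$ is a cofibration between cofibrant objects, then $\Cone(f)\to\Coker f$ is a homology isomorphism. Indeed, the total left derived functor of the pushout, with its map to the ordinary pushout, depends only on the weak equivalences. In any model structure this map is an isomorphism for a span of cofibrant objects in which one leg is a cofibration (see \cite[Lemma 5.2.6]{Hov} and its proof). Apply this to $0\leftarrow A\to A'$ in the given structure, and to the weakly equivalent span $\Cone(\mathrm{id}_A)\leftarrow A\to A'$ in the injective model structure \cite[Proposition 3.13]{Bek}.

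(II) There is a trivial fibration $B\to k$, where $G$ acts trivially on $k$, such that $B$ is cofibrant and independent of every cofibrant $C$. To see this, recall that $-\otimes C$ preserves cofibrations, and weak equivalences between cofibrant objects. So independence of $C$ is invariant under such weak equivalences. By the unit axiom, a cofibrant replacement $A\to R$ is independent of $C$. Factor $t:A\to A$ as a cofibration $f:A\to A'$ followed by a weak equivalence. By (I) for $f$ and for $f\otimes C$, the cofibrant complex $\Coker f$ is independent of $C$, and the induced map $\Coker f\to k$ is a homology isomorphism. Factoring this map as a trivial cofibration followed by a trivial fibration gives $B$.

(III) Let $S^\pm\to k(\chi^{\pm1})$ be cofibrant replacements, and let $s^\pm$ be $0$-cycles mapping to $1$. The section $g$ acts trivially on $S^+[t^{-1}]$. So $gs^+-s^+$ is a $t$-power torsion cycle, and its image in $k(\chi)$ is not zero. The complex $S^+\otimes S^-$ is cofibrant, so its map to $k(\chi)\otimes k(\chi^{-1})=k$ lifts to $B$. The image of $(gs^+-s^+)\otimes s^-$ is a cycle $x\in B^0$ that generates $H^0(B)=k$ and satisfies $t^mx=0$ for some $m$.

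(IV) Forget the action of $G$, and let $J=\Fib(x:R\to B)$, with projection $\varepsilon:J\to R$. The cohomology of $J$ lies in degree $0$, and $\varepsilon$ identifies it with $tR$. The complex $J^{\otimes n}$ is a finite degreewise split extension of shifts of the complexes $B^{\otimes j}$, $0\leq j\leq n$. By (II) it is independent of $J$. So $J^{\otimes n}$ is the $n$-th derived tensor power of $J$, and $\varepsilon^{\otimes n}$ maps its $0$-cycles into $t^nR$.

On the other hand, the element $b=(1,0)\in J^0=R\oplus B^{-1}$ has differential $\pm x$. So $t^m\,b^{\otimes n}$ is a cycle, and $\varepsilon^{\otimes n}$ sends it to $t^m$. For $n>m$ this is a contradiction.
\end{proof}

\noindent{\bf Remarks:}
\begin{enumerate}
\item In the situation of Theorem \ref{main}, the category $\D(\Qco(\X))$ is closed symmetric monoidal \cite[Theorem 4.3.2]{Hov}, and the functor $\D(\Qco(\X))\to\Dqc(\X)$ preserves tensor products. This applies also when that functor is not an equivalence, as for $B\mathbb G_a$ in positive characteristic \cite{HNR}.

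\item Gross's theorem \cite[(3.5.5)]{Gro}, that geometric stacks have enough flats, was not used above. Combined with Proposition \ref{cases}(4), it puts in the scope of Corollary \ref{maincor} every noetherian stack with quasi-affine diagonal that is covered by geometric open substacks.

\item We have not settled the problem for all noetherian stacks with separated diagonal and affine stabilizers. We do not know whether every noetherian stack with quasi-affine diagonal has enough complexes of finite flat dimension. By Proposition \ref{cases}, a counterexample would be singular and would have points of positive characteristic and stabilizers of positive dimension. Also, Proposition \ref{chow} uses that the diagonal is quasi-affine, whereas Theorem \ref{counter} shows only that neither separatedness of the diagonal nor affineness of the stabilizers suffices by itself.
\end{enumerate}

\begin{thebibliography}{HLLP25}

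\bibitem[Bek00]{Bek} {\sc T.\ Beke}, {\sl Sheafifiable homotopy model categories}, Math.\ Proc.\ Cambridge Philos.\ Soc.\ {\bf 129} (2000), 447--475.

\bibitem[BS17]{BS} {\sc B.\ Bhatt and P.\ Scholze}, {\sl Projectivity of the Witt vector affine Grassmannian}, Invent.\ Math.\ {\bf 209} (2017), 329--423.

\bibitem[CH02]{CH} {\sc J.\ D.\ Christensen and M.\ Hovey}, {\sl Quillen model structures for relative homological algebra}, Math.\ Proc.\ Cambridge Philos.\ Soc.\ {\bf 133} (2002), 261--293.

\bibitem[EGAIII]{EGA} {\sc A.\ Grothendieck}, {\sl \'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ.\ Math.\ IH\'ES {\bf 11} (1961).

\bibitem[Est13]{Est} {\sc S.\ Estrada}, {\sl The derived category of quasi-coherent sheaves on an Artin stack via model structures}, arXiv preprint, March 2013.

\bibitem[EGPT12]{EGPT} {\sc S.\ Estrada, P.\ Guil Asensio, M.\ Prest and J.\ Trlifaj}, {\sl Model category structures arising from Drinfeld vector bundles}, Adv.\ Math.\ {\bf 231} (2012), 1417--1438.

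\bibitem[Gil07]{Gil} {\sc J.\ Gillespie}, {\sl Kaplansky classes and derived categories}, Math.\ Z.\ {\bf 257} (2007), 811--843.

\bibitem[Gro10]{Gro} {\sc P.\ Gross}, {\sl Vector bundles as generators on schemes and stacks}, PhD thesis, D\"usseldorf, 2010.

\bibitem[Hal22]{Hal} {\sc J.\ Hall}, {\sl Further remarks on derived categories of algebraic stacks}, \texttt{arXiv:2205.09312}.

\bibitem[HLLP25]{HLLP} {\sc J.\ Hall, A.\ Lamarche, P.\ Lank and F.\ Peng}, {\sl Compact approximation and descent for algebraic stacks}, \texttt{arXiv:2504.21125}.

\bibitem[HNR19]{HNR} {\sc J.\ Hall, A.\ Neeman and D.\ Rydh}, {\sl One positive and two negative results for derived categories of algebraic stacks}, J.\ Inst.\ Math.\ Jussieu {\bf 18} (2019), 1087--1111.

\bibitem[HR15]{HR15} {\sc J.\ Hall and D.\ Rydh}, {\sl Algebraic groups and compact generation of their derived categories of representations}, Indiana Univ.\ Math.\ J.\ {\bf 64} (2015), 1903--1923.

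\bibitem[HR17]{HR17} {\sc J.\ Hall and D.\ Rydh}, {\sl Perfect complexes on algebraic stacks}, Compos.\ Math.\ {\bf 153} (2017), 2318--2367.

\bibitem[HR19]{HR19} {\sc J.\ Hall and D.\ Rydh}, {\sl Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory {\bf 13} (2019), 1633--1675.

\bibitem[Har77]{Har} {\sc R.\ Hartshorne}, {\sl Algebraic Geometry}, GTM {\bf 52}, Springer-Verlag, 1977.

\bibitem[Hov99]{Hov} {\sc M.\ Hovey}, {\sl Model Categories}, Math.\ Surveys Monogr.\ {\bf 63}, Amer.\ Math.\ Soc., 1999.

\bibitem[LMB00]{LMB} {\sc G.\ Laumon and L.\ Moret-Bailly}, {\sl Champs alg\'ebriques}, Springer-Verlag, 2000.

\bibitem[LN07]{LN} {\sc J.\ Lipman and A.\ Neeman}, {\sl Quasi-perfect scheme-maps and boundedness of the twisted inverse image functor}, Illinois J.\ Math.\ {\bf 51} (2007), 209--236.

\bibitem[Mat16]{Mat} {\sc A.\ Mathew}, {\sl The Galois group of a stable homotopy theory}, Adv.\ Math.\ {\bf 291} (2016), 403--541.

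\bibitem[Mum66]{Mum} {\sc D.\ Mumford}, {\sl Lectures on Curves on an Algebraic Surface}, Ann.\ of Math.\ Stud.\ {\bf 59}, Princeton, 1966.

\bibitem[Nat26]{Nat} {\sc A.\ Nath}, {\sl Finite generation in cohomology of Artin stacks}, \texttt{arXiv:2612.48770}.

\bibitem[RG71]{RG} {\sc M.\ Raynaud and L.\ Gruson}, {\sl Crit\`eres de platitude et de projectivit\'e}, Invent.\ Math.\ {\bf 13} (1971), 1--89.

\bibitem[S\v S21]{SS} {\sc A.\ Sl\'avik and J.\ \v S\v tov\'\i\v cek}, {\sl On flat generators and Matlis duality for quasicoherent sheaves}, Bull.\ London Math.\ Soc.\ {\bf 53} (2021), 63--74.

\end{thebibliography}
\end{document}
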